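\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{indentfirst}
\usepackage{hyperref}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\real}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\title{Dynamic Pricing in Gross Substitutes Markets\\ Is Optimal up to a Few Copies of Each Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A seller who posts prices and lets buyers help themselves controls neither the order of arrivals nor the way ties are broken. Updating the prices between arrivals is a way to make up for this.

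Cohen-Addad, Eden, Feldman and Fiat asked whether such dynamic prices can always maximize social welfare when valuations are gross substitutes. Positive answers have been published for special valuations. For example, Pashkovich and Xie treated multi-demand markets with four buyers or with demands at most three.

We answer the question for all gross substitutes valuations up to a small additive error. If no buyer wants more than $r$ items, then $2\lceil\log_3 r\rceil$ spare copies of each item are enough for dynamic prices to reach the optimal welfare of the original market. This number does not depend on how many buyers, items or copies there are. With $k$ copies of each item and no spare ones, the seller secures a $1-2\lceil\log_3 r\rceil/k$ fraction of the optimum. In a market with $m$ items the prices change at most $m$ times. We also prove that for $r\le2$ no spare copies are needed. The exact question for $r\ge3$ remains open.
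\end{abstract}

\section{Introduction}

This paper is about a seller who cares about social welfare and whose only instrument is a list of prices. A \emph{combinatorial market} has a set $\X$ of $m$ \emph{items}, with $s_x$ identical copies of item $x$, and a set $I$ of $n$ buyers, also called \emph{players}. Each player has a publicly known valuation over bundles of items. We consider \emph{gross substitutes} valuations: raising some prices never forces a player to drop an item whose price has stayed the same. This class contains the unit-demand and the multi-demand valuations, and it guarantees that Walrasian prices exist~\cite{KC}.

Table~\ref{example} shows a market with items $\alpha,\beta,\gamma$, each in $k$ copies, and three groups of $k$ players. Every player wants a single item. Giving $\alpha$ to group 1, $\gamma$ to group 2 and $\beta$ to group 3 yields the optimal welfare $3k$.

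\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|}
\hline & $\alpha$ & $\beta$ & $\gamma$\\
\hline group 1 & 1 & 1 & 0\\
\hline group 2 & 1 & 0 & 1\\
\hline group 3 & 0 & 1 & 1\\
\hline
\end{tabular}
\caption{A market in which fixed prices lose a third of the welfare.}\label{example}
\end{table}

Now let the players arrive one at a time and buy what is best for them. Suppose that each item has a fixed price, and by symmetry let $\gamma$ be a most expensive item. If $\alpha$ or $\beta$ costs more than 1, a whole group buys nothing. Otherwise group 2 may come first and buy all of $\alpha$, and group 3 may then buy all of $\beta$, leaving nothing of value to group 1. Either way the welfare is at most $2k$, however large $k$ is. For $k=1$ this example is due to Cohen-Addad et al.~\cite{CEFF}.

In \emph{dynamic pricing} the seller may revise the prices after every purchase, still without knowing who comes next. Cohen-Addad et al.\ proved that this achieves the optimal welfare in unit-demand markets. As their main open problem, they asked whether it does so in every gross substitutes market. Berger, Eden and Feldman~\cite{BEF} showed that no larger class containing the unit-demand valuations can work, and they solved multi-demand markets with three players. B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS} treated multi-demand markets with demands at most two. Pashkovich and Xie~\cite{PX} treated those with four players, with at most two optimal allocations, or with demands at most three. Optimal prices are also known for identical items~\cite{EFRS}, for gross substitutes markets with a unique optimal allocation~\cite{CEFF}, and for two players with certain matroid valuations~\cite{BKK}. For an arbitrary gross substitutes market, half of the optimum can be guaranteed~\cite{FGL}.

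Our main result covers all gross substitutes valuations and any number of players. Suppose that no player wants more than $r$ items or more than one copy of an item, and put
\[\Delta=\lceil\log_3 r\rceil.\]
We show that the seller can follow any Walrasian equilibrium to within $\Delta$ copies of each item, for every arrival order (Theorem~\ref{tracking}). The posted prices stay arbitrarily close to the equilibrium prices, and they change at most $m$ times. This has two consequences for welfare (Theorem~\ref{welfare}).
\begin{enumerate}
\item With $2\Delta$ spare copies of each item, dynamic prices reach the full optimal welfare of the original market.
\item If there are at least $k$ copies of each item and no spare ones, dynamic prices reach a $1-2\Delta/k$ fraction of the optimal welfare.
\end{enumerate}
One always has $r\le m$, so $2\lceil\log_3m\rceil$ spare copies suffice without any bound on the demands. The results extend to players who want several copies of an item.

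Our second result has no error term. If $r\le2$, then every gross substitutes market has an optimal dynamic pricing (Theorem~\ref{exact}). This goes beyond multi-demand valuations. For instance, it allows a player who wants one laptop and one phone.

We do not settle the exact question for $r\ge3$. In particular, for such markets with a single copy of each item and no spare copies, our theorems give no new guarantee. We do show that the dependence on $k$ cannot be improved without settling it: unless the answer is positive, a relative loss of order $1/k$ is unavoidable (Theorem~\ref{rate}).

Section~\ref{market} contains the definitions and two known facts. Sections~\ref{rough} and~\ref{fine} construct rough and fine prices, and they reduce the seller's task to choosing a linear order of the items. Section~\ref{slack} introduces the slack function, which records how the remaining players can still meet the sales target. Section~\ref{arbitrary} proves the main result, Section~\ref{bidemand} the exact result, and Section~\ref{limits} the lower bounds.

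\subsection{Comparison to Previous Techniques}

We take from~\cite{PX} and~\cite{BBS} the idea of pricing in two steps, with rough prices that create the right ties and a small perturbation that breaks them. Both papers use Hall-type sets of small surplus, and our slack function is the submodular version of that surplus. The greedy description of a player's choice goes back to Edmonds~\cite{Edmonds} and is used for pricing in~\cite{BKK}.

These papers look for an order under which no player can make a mistake. Our main proof allows mistakes and keeps them from accumulating. When a set of items is about to be undersold by too much, we make it cheap for good, and its slack never changes again. The sets treated in this way form a chain, and a concave function decides when a set joins the chain. Giving up on a constraint at a bounded cost is in the spirit of Beck and Fiala~\cite{BF}, but here the rounding is done by selfish players in an adversarial order. The exact result for $r\le2$ uses a different tool, a fixed-point argument.

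The closest earlier statement is due to Hsu et al.~\cite{HMRRV}. They bound the over-demand at minimal Walrasian prices, for a subclass of gross substitutes valuations and under a genericity assumption. Genericity excludes markets such as the one in Table~\ref{example}, and we do not assume it. Large supply has also been studied for random valuations, where Chawla et al.~\cite{CDHW} obtain dynamic prices whose relative loss decays roughly like $1/\sqrt k$.

\section{Combinatorial Market}\label{market}

A market has items $\X=[m]$, a \emph{supply} $s\in\mathbb Z_{\ge0}^{\X}$ and players $I=[n]$. A \emph{bundle} is a vector $b\in\{0,1,\dots,\kappa\}^{\X}$, where $\kappa\ge1$ is the largest number of copies of one item that a player may want. The main case is $\kappa=1$, in which bundles are sets. The model of~\cite{CEFF,BEF,PX} is the case $\kappa=1$ with all $s_x=1$.

For a vector $b$ we write $b(G)=\sum_{z\in G}b_z$, and $|b|$ for the sum of all coordinates. For a number $c$, the vector $(s-c)^+$ has coordinates $\max\{s_x-c,0\}$.

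\subsection{Utility and Optimal Allocation}

Player $i$ has a \emph{valuation} $v_i$ on bundles, with $v_i(0)=0$. Let $e_x$ be the unit vector of item $x$, and let $e_0$ be the zero vector.

\begin{definition}
A valuation $v$ is gross substitutes if for all bundles $a,b$ and every item $x$ with $a_x>b_x$, there is $y$ such that either $y=0$ or $y$ is an item with $a_y<b_y$, and
\[v(a)+v(b)\le v(a-e_x+e_y)+v(b+e_x-e_y).\]
\end{definition}

This property is also called M$^\natural$-concavity. For $\kappa=1$ it is equivalent to the condition of Kelso and Crawford~\cite{FY}. For general $\kappa$ it is the strong substitutes condition, see~\cite{ST}. It is preserved by subtracting a linear function and by discarding items.

All valuations in this paper are gross substitutes. We fix an integer $r\ge1$ such that \emph{every player wants at most $r$ units}: for every player $i$ and bundle $b$ there is a bundle $b'\le b$ with $|b'|\le r$ and $v_i(b')\ge v_i(b)$. We put
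\[L=\lceil\log_3r\rceil\qquad\text{and}\qquad\Delta=\kappa L.\]

Given prices $p\in\real^{\X}$, the \emph{utility} of a bundle $b$ for player $i$ is $v_i(b)-\langle p,b\rangle$. The bundles of maximum utility are \emph{in demand}, and they form the set $D_i(p)$. If $p$ is positive, every bundle in demand has at most $r$ units.

An \emph{allocation} consists of bundles $(b^i)_{i\in I}$ with $\sum_ib^i\le s$. Its \emph{social welfare} is $\sum_iv_i(b^i)$, and $\OPT(s)$ is the largest welfare of an allocation. We use the following classical result, see~\cite{KC} and~\cite[Chapter 11]{Murota}. It does not require monotone valuations, because copies may stay unsold.

\begin{theorem}\label{walras}
For every supply there are prices $q\in\real^{\X}_{\ge0}$ and an allocation $(a^i)_{i\in I}$ such that $a^i\in D_i(q)$ for all $i$, and all copies of item $x$ are allocated whenever $q_x>0$.
\end{theorem}

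\subsection{Demand Sets and Dynamic Pricing}

It is convenient to give all bundles the same size. We add a \emph{null item} $0$ and put $E=\X\cup\{0\}$. A bundle $b$ with $|b|\le r$ is extended to a vector $\hat b\in\mathbb Z^E_{\ge0}$ by $\hat b_0=r-|b|$. The second known fact says that the extended bundles in demand are the integer points of a base polyhedron~\cite[Chapters 4 and 6]{Murota}, so that the greedy theorem of~\cite{Edmonds} applies. We need it in the following form.

\begin{theorem}\label{greedy}
Let $p$ be positive and let $i\in I$. The function
\[\rho_i(G)=\max\{\hat b(G):b\in D_i(p)\},\qquad G\subseteq E,\]
is submodular. For every linear order of $E$ there is a bundle $b\in D_i(p)$ with $\hat b(Y)=\rho_i(Y)$ for all initial segments $Y$ of the order.
\end{theorem}

This bundle is clearly unique. We call it the \emph{greedy bundle} of player $i$ for the order.

\begin{definition}
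A dynamic pricing scheme posts one positive price per item before each arrival, as a function of the market and of the earlier arrivals and purchases. The arriving player buys a bundle of maximum utility among the bundles still in stock. The scheme guarantees welfare $W$ if the final welfare is at least $W$ for every arrival order and every way of breaking ties. It is optimal if it guarantees $\OPT(s)$.
\end{definition}

The first price vector of an optimal scheme is an optimal dynamic pricing in the sense of~\cite{BEF,PX}: every bundle that some player may choose extends to an optimal allocation.

\section{Rough Price}\label{rough}

Rough prices are Walrasian prices, shifted slightly so that they are positive. They are computed once. Their role is to turn the goal of high welfare into the goal of selling the right quantities.

\begin{lemma}\label{roughlemma}
For every supply $s$ there are positive prices $p^R$ and bundles $a^i\in D_i(p^R)$ such that $t=\sum_ia^i$ satisfies $t\le s$ and has the following property. If $c\ge0$ is an integer, and bundles $b^i\in D_i(p^R)$ satisfy $\sum_ib^i_x\ge t_x-c$ for all $x\in\X$, then
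\[\sum_{i\in I}v_i(b^i)\ge\OPT\bigl((s-c)^+\bigr).\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $\eta|s|$ is smaller than every positive difference between two sums of the form $\sum_iv_i(b^i)$. Apply Theorem~\ref{walras} to the valuations $v_i(b)-\eta|b|$. This gives prices $q$ and bundles $a^i$, and we put $p^R_x=q_x+\eta$. Then $a^i\in D_i(p^R)$, and $p^R_x=\eta$ whenever $t_x<s_x$.

Let $u$ be the sum of the players' maximum utilities at $p^R$. Let $y=\sum_ib^i$ and $s^-=(s-c)^+$. Then
\[\sum_iv_i(b^i)=u+\langle p^R,y\rangle\qquad\text{and}\qquad\OPT(s^-)\le u+\langle p^R,s^-\rangle.\]
If $t_x=s_x$, then $y_x\ge s^-_x$. Otherwise $p^R_x(y_x-s^-_x)\ge-\eta s_x$. Hence $\sum_iv_i(b^i)\ge\OPT(s^-)-\eta|s|$, and the choice of $\eta$ removes the last term.
\end{proof}

From now on we fix positive prices $p^R$ and bundles $a^i\in D_i(p^R)$, and we call $t=\sum_ia^i$ the \emph{target}. The functions $\rho_i$ and the greedy bundles always refer to $p^R$.

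\section{Fine Price}\label{fine}

Fine prices break the ties left by rough prices according to a linear order of $E$. We write an order as a bijection $\sigma:E\to\{0,\dots,m\}$. For a small $\varepsilon>0$, the \emph{prices of the order} $\sigma$ are
\[p^\sigma_x=p^R_x+\varepsilon\bigl(\sigma(x)-\sigma(0)\bigr),\qquad x\in\X.\]
Thus the items before the null item get a discount, and the items after it get a surcharge.

\begin{lemma}\label{finelemma}
For all sufficiently small $\varepsilon>0$, all orders $\sigma$ and all players $i$, the prices $p^\sigma$ are positive, and $D_i(p^\sigma)$ consists of the greedy bundle of player $i$ for $\sigma$ only.
\end{lemma}

\begin{proof}
There are finitely many orders and bundles. So for small $\varepsilon$ the prices are positive, and $D_i(p^\sigma)$ is the set of minimizers of $\langle p^\sigma-p^R,b\rangle$ over $b\in D_i(p^R)$. Let $Y_j$ be the set of the first $j$ elements of $\sigma$. Since $\hat b(E)=r$, we have
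\[\frac1\varepsilon\langle p^\sigma-p^R,b\rangle=\sum_{z\in E}\sigma(z)\hat b_z-\sigma(0)r=(m-\sigma(0))r-\sum_{j=1}^m\hat b(Y_j).\]
The greedy bundle maximizes all terms $\hat b(Y_j)$ at once, and no other bundle in $D_i(p^R)$ does.
\end{proof}

We only ever post prices of this form, so a scheme is a rule for choosing an order before each arrival. The next remark lets us ignore the stock while designing the rule.

\begin{remark}\label{stock}
Suppose that with unlimited stock the total sales are at most $s$ for every arrival order. Then the scheme behaves in the same way with supply $s$. Indeed, by induction on the arrivals, the unique best bundle of each player is in stock when that player arrives.
\end{remark}

\section{Slack Function}\label{slack}

Assume that the stock is unlimited, and consider a moment between two arrivals. Let $R\subseteq I$ be the set of remaining players. Let $\hat y$ be the sum of the extended bundles bought so far, and let $\hat t=\sum_{i\in I}\hat a^i$.

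\begin{definition}
The slack of a set $G\subseteq E$ is
\[U(G)=\hat y(G)+\sum_{i\in R}\rho_i(G)-\hat t(G).\]
\end{definition}

In words, $U(G)$ is the amount by which the sales of $G$ would exceed the target if every remaining player took as much of $G$ as possible. The function $U$ is integer-valued and submodular, and $U(\varnothing)=U(E)=0$. Before the first arrival $U\ge0$, because $\rho_i(G)\ge\hat a^i(G)$. After the last arrival
\begin{equation}\label{final}
U(G)=\hat y(G)-\hat t(G).
\end{equation}
If the current order is $\sigma$ and player $i\in R$ arrives and buys the greedy bundle $b$, the slack function becomes
\begin{equation}\label{update}
U_{i,\sigma}(G)=U(G)-\bigl(\rho_i(G)-\hat b(G)\bigr).
\end{equation}

So slack never increases, and it stays the same on initial segments of $\sigma$. We also need that it decreases only a little on sets close to an initial segment. To measure closeness, give each item $x\in\X$ the weight $w_x=\kappa$, and give the null item the weight $w_0=r$. Every extended bundle satisfies $0\le\hat b\le w$.

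\begin{lemma}\label{drop}
Let $F\subseteq G\subseteq F'$, where $F$ and $F'$ are initial segments of $\sigma$. For every $i\in R$,
\[0\le U(G)-U_{i,\sigma}(G)\le\min\{w(G\setminus F),\,w(F'\setminus G),\,r\}.\]
\end{lemma}

\begin{proof}
By~\eqref{update}, the difference is $\rho_i(G)-\hat b(G)$, which lies between $0$ and $r$. The other two bounds follow from
\begin{align*}
\rho_i(G)&\le\rho_i(F)+w(G\setminus F)=\hat b(F)+w(G\setminus F)\le\hat b(G)+w(G\setminus F),\\
\rho_i(G)&\le\rho_i(F')=\hat b(F')\le\hat b(G)+w(F'\setminus G).\qedhere
\end{align*}
\end{proof}

\section{Market with Arbitrary Demands}\label{arbitrary}

In this section we prove the main result. A \emph{chain} is a family $\F$ of nested subsets of $E$ that contains $\varnothing$ and $E$. An order is \emph{consistent} with $\F$ if every member of $\F$ is an initial segment. The seller maintains a growing chain and uses only consistent orders, so the slack of a set is frozen once the set has joined the chain.

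The final error on an item will be the difference of the slacks of two sets that differ in this item. We therefore want nearby sets to have similar slack. The allowed difference is given by the function
\[\phi(a)=\sum_{\ell=0}^{L-1}\min\{a,\,2\cdot3^\ell\},\qquad a\ge0.\]
It is concave and nondecreasing, it maps integers to integers, and $\phi(0)=0$. In particular it is subadditive. Moreover $\phi(\kappa)\le\Delta$. The next lemma shows that splitting a distance into two parts gains enough room to pay for the decrease in Lemma~\ref{drop}.

\begin{lemma}\label{phi}
For all positive integers $a$ and $b$ we have $\phi(a)+\phi(b)-\phi(a+b)\ge\min\{a,b,r\}-1$.
\end{lemma}

\begin{proof}
Let $a\le b$. By concavity $\phi(a+b)-\phi(b)\le\phi(2a)-\phi(a)$, so it suffices to bound $2\phi(a)-\phi(2a)$ from below. The term with $c=2\cdot3^\ell$ contributes $c$ to this quantity if $c\le a$. It contributes $2a-c$ if $a\le c\le2a$, and $0$ otherwise.

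Let $j$ be the number of terms with $c\le a$. Together they contribute $3^j-1$. If $j=L$, this is at least $r-1$. If $a\le3^j$, it is at least $a-1$. In the remaining case $j<L$ and $3^j<a<2\cdot3^j$. The term $\ell=j$ then adds $2a-2\cdot3^j$, and the total is at least $2a-3^j-1\ge a-1$.
\end{proof}

For nested sets $G\subseteq H$ we write $\delta(G,H)=\phi(w(H\setminus G))$.

\begin{definition}\label{sound}
A chain is sound for $U$ if for all consecutive members $F\subset F'$ and all sets $G$ with $F\subseteq G\subseteq F'$,
\begin{equation}\label{soundineq}
U(G)\ge U(F)-\delta(F,G)\qquad\text{and}\qquad U(G)\ge U(F')-\delta(G,F').
\end{equation}
A set $G$ strictly between consecutive members $F\subset F'$ is low if
\begin{equation}\label{lowineq}
U(G)\le U(F)+\delta(F,G)\qquad\text{and}\qquad U(G)\le U(F')+\delta(G,F').
\end{equation}
\end{definition}

The low sets are the candidates for joining the chain. We first show that a set becomes low before it can violate~\eqref{soundineq}.

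\begin{lemma}\label{findlow}
Let $\F$ be sound for $U$, let $\sigma$ be consistent with $\F$, and let $i\in R$. If $\F$ is not sound for $U_{i,\sigma}$, then some set is low with respect to $U$.
\end{lemma}

\begin{proof}
Suppose that $U_{i,\sigma}$ violates~\eqref{soundineq} at a set $G$ between consecutive members $F\subset F'$. The functions $U$ and $U_{i,\sigma}$ agree on $\F$, so $G$ lies strictly between $F$ and $F'$. Let $a=w(G\setminus F)$ and $b=w(F'\setminus G)$.

Assume that the first inequality is violated. By integrality, $U_{i,\sigma}(G)\le U(F)-\phi(a)-1$. Lemmas~\ref{drop} and~\ref{phi} give
\[U(G)\le U(F)-\phi(a)-1+\min\{a,b,r\}\le U(F)+\phi(b)-\phi(a+b).\]
The right-hand side is at most $U(F)$, because $\phi$ is nondecreasing. It is also at most $U(F')+\phi(b)$, because soundness for $U$ gives $U(F')\ge U(F)-\phi(a+b)$. So $G$ is low.

If the second inequality is violated, the same argument applies after exchanging $F$ with $F'$ and $a$ with $b$.
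\end{proof}

Adding an arbitrary low set could destroy soundness. A low set of least slack is safe.

\begin{lemma}\label{insert}
Let $\F$ be sound for $U$, and let $F\subset F'$ be consecutive members. Suppose that $G$ has the least slack among the low sets between $F$ and $F'$. Then $\F\cup\{G\}$ is sound for $U$.
\end{lemma}

\begin{proof}
Consider a set $H$ with $F\subseteq H\subseteq G$. The inequality $U(H)\ge U(F)-\delta(F,H)$ holds because $\F$ is sound. It remains to show
\begin{equation}\label{newineq}
U(H)\ge U(G)-\delta(H,G).
\end{equation}
This is trivial for $H=G$, and for $H=F$ it holds because $G$ is low. Suppose that it fails for some other $H$. Using~\eqref{lowineq} for $G$, and the subadditivity and monotonicity of $\phi$, we get
\begin{align*}
U(H)&<U(F)+\delta(F,G)-\delta(H,G)\le U(F)+\delta(F,H),\\
U(H)&<U(G)\le U(F')+\delta(G,F')\le U(F')+\delta(H,F').
\end{align*}
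Thus $H$ is low and has less slack than $G$, a contradiction.

The case $G\subseteq H\subseteq F'$ is symmetric, with $F$ and $F'$ exchanged. The conditions for all other pairs of consecutive members are unchanged.
\end{proof}

The resulting scheme is given in Algorithm~\ref{mainalg}.

\begin{algorithm}[ht]
\caption{Dynamic pricing for arbitrary demands.}\label{mainalg}
\begin{algorithmic}[1]
\State Let $\F:=\{\varnothing,E\}$ and let $\sigma$ be any order of $E$.
\While{some player has not arrived}
  \While{$\F$ is not sound for $U_{i,\sigma}$ for some remaining player $i$}
    \State Choose consecutive members $F\subset F'$ with a low set between them.
    \State Add to $\F$ a low set between $F$ and $F'$ of least slack.
    \State Let $\sigma$ be any order consistent with $\F$.
  \EndWhile
  \State Post $p^\sigma$, serve the next player and update $U$.
\EndWhile
\end{algorithmic}
\end{algorithm}

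\begin{theorem}\label{tracking}
Let $p^R$ be positive, let $a^i\in D_i(p^R)$ for all $i\in I$, and let $t=\sum_ia^i$. Run Algorithm~\ref{mainalg} with unlimited stock. For every arrival order, each player $i$ buys a bundle $b^i\in D_i(p^R)$, and
\[\Bigl|\sum_{i\in I}b^i_x-t_x\Bigr|\le\Delta\qquad\text{for all }x\in\X.\]
The prices change at most $m$ times, and they can be kept arbitrarily close to $p^R$.
\end{theorem}

\begin{proof}
We show that $\F$ is sound for $U$ at all times. This holds initially, since $U\ge0$ and $U(\varnothing)=U(E)=0$. In the inner loop, Lemma~\ref{findlow} provides a low set and Lemma~\ref{insert} preserves soundness. A chain in $E$ has at most $m+2$ members, so the inner loop is executed at most $m$ times in the whole run. The order changes only there. When the inner loop stops, $\F$ is sound for $U_{i,\sigma}$ for every remaining player $i$. By Lemma~\ref{finelemma}, the next player buys the greedy bundle, so $\F$ is sound after the purchase.

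Consider the end of the run. Let $x\in\X$, and let $F\subset F'$ be the consecutive members with $x\in F'\setminus F$. By~\eqref{final} and~\eqref{soundineq},
\begin{align*}
\hat y_x-\hat t_x&=U(F\cup\{x\})-U(F)\ge-\phi(\kappa),\\
\hat y_x-\hat t_x&=U(F')-U(F'\setminus\{x\})\le\phi(\kappa).
\end{align*}
Since $\phi(\kappa)\le\Delta$, the bound follows. The last claim holds because $\varepsilon$ may be arbitrarily small.
\end{proof}

To turn this into a guarantee for limited stock, the seller aims $\Delta$ copies below the supply.

\begin{theorem}\label{welfare}
Consider a gross substitutes market with supply $s$ in which every player wants at most $r$ units and at most $\kappa$ copies of an item, and let $\Delta=\kappa\lceil\log_3r\rceil$. There is a dynamic pricing scheme that changes prices at most $m$ times and guarantees welfare $\OPT((s-2\Delta)^+)$. In particular:
\begin{enumerate}
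\item With $2\Delta$ additional copies of each item, a scheme guarantees $\OPT(s)$.
\item If $s_x\ge k\ge1$ for all $x$, a scheme guarantees $(1-2\Delta/k)\OPT(s)$ without additional copies.
\end{enumerate}
\end{theorem}

\begin{proof}
Give every item with $s_x\le\Delta$ a price so high that it is never bought, and discard it. This does not change $\OPT((s-2\Delta)^+)$. On the remaining items, apply Lemma~\ref{roughlemma} to the supply $(s-\Delta)^+$ and run Algorithm~\ref{mainalg}. By Theorem~\ref{tracking}, the sales of item $x$ lie between $t_x-\Delta$ and $t_x+\Delta\le s_x$. By Remark~\ref{stock}, the limited stock has no effect. Lemma~\ref{roughlemma} with $c=\Delta$ gives the stated guarantee.

Part 1 is this guarantee for the enlarged supply. For part 2 we may assume that $\theta=1-2\Delta/k$ is positive. The supply $s^-=(s-2\Delta)^+$ satisfies $s^-\ge\theta s$. Let $q$ be prices for $s^-$ as in Theorem~\ref{walras}, and let $u\ge0$ be the sum of the players' maximum utilities at $q$. Then
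\[\OPT(s^-)\ge u+\langle q,s^-\rangle\ge\theta\bigl(u+\langle q,s\rangle\bigr)\ge\theta\OPT(s).\qedhere\]
\end{proof}

\begin{remark}\label{time}
For integer valuations given by value oracles, the scheme can be implemented in time polynomial in $n$, $m$, $\kappa$ and the bit length of the numbers. Rough prices are Walrasian prices~\cite{PLW}, and $\rho_i$ is evaluated by a demand computation. Since $\phi$ is concave, each of~\eqref{soundineq} and~\eqref{newineq} can be tested by submodular function minimization~\cite{GLS}. A low set of least slack is not actually needed. Start from the low set found in Lemma~\ref{findlow}, and replace it by $H$ whenever~\eqref{newineq} or its symmetric version fails. The proof of Lemma~\ref{insert} shows that $H$ is again low and has less slack. As $\phi<3r$, this stops after $O(r)$ steps.
\end{remark}

\section{Market with Bi-Demand Players}\label{bidemand}

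In this section $\kappa=1$ and $r=2$, and the valuations are otherwise arbitrary gross substitutes valuations. We show that the seller can keep $U\ge0$ at all times and so hit the target exactly. Algorithm~\ref{mainalg} was free to choose any order between consecutive members of its chain. Here that choice matters.

Suppose that $U\ge0$, and choose a maximal chain $\F$ of sets of slack zero. A \emph{block} is a set $C=F'\setminus F$, where $F\subset F'$ are consecutive members. For $H\subseteq C$ and $i\in R$ put
\[\rho^C_i(H)=\rho_i(F\cup H)-\rho_i(F)\qquad\text{and}\qquad U^C(H)=U(F\cup H).\]
The functions $\rho_i^C$ are submodular and nondecreasing, with values in $\{0,1,2\}$. Since $U(F)=0$, the vector $\tau=\hat t-\hat y$ satisfies
\begin{equation}\label{blockslack}
U^C(H)=\sum_{i\in R}\rho_i^C(H)-\tau(H).
\end{equation}
We have $U^C(\varnothing)=U^C(C)=0$. By the maximality of $\F$, we have $U^C(H)\ge1$ for every other $H$.

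An order of $C$ gives player $i$ a \emph{greedy vector} $b\in\mathbb Z^C_{\ge0}$, defined by $b(Y)=\rho_i^C(Y)$ for all initial segments $Y$. This is the part in $C$ of the player's extended greedy bundle, for any order of $E$ that is consistent with $\F$ and induces the given order on $C$. In particular, $b(H)\le\rho_i^C(H)$ for all $H\subseteq C$.

Inside a block, slack can become negative in only one way: it is 1 before the purchase and drops by 2. This motivates the following definition.

\begin{definition}
A set $H\subseteq C$ is critical for a player $i\in R$ if $U^C(H)=1$ and $\rho^C_i(H)=2$.
\end{definition}

\begin{lemma}\label{uncross}
If $H$ and $H'$ are critical for player $i$ and $H\cup H'\ne C$, then $H\cap H'$ is critical for player $i$.
\end{lemma}

\begin{proof}
By~\eqref{blockslack}, the function $U^C-\rho_i^C$ is submodular. It equals $-1$ on $H$ and on $H'$, and $\rho_i^C(H\cup H')=2$. Therefore
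\[U^C(H\cap H')+U^C(H\cup H')\le\rho_i^C(H\cap H')\le2.\]
Since $U^C(H\cup H')\ge1$, we get $\rho_i^C(H\cap H')\ge1$. So $H\cap H'$ is nonempty, and $U^C(H\cap H')\ge1$. Thus equality holds throughout, with $U^C(H\cap H')=1$.
\end{proof}

We build an order of $C$ from left to right. Let $Y$ be the set of elements placed so far, and let $z\in C\setminus Y$. Suppose that $\rho_i^C(Y)<2=\rho_i^C(Y\cup\{z\})$. Then placing $z$ next determines the whole greedy vector of player $i$. We say that player $i$ \emph{blocks} $z$ if this vector is zero on some set that is critical for $i$. The next lemma shows that the construction never gets stuck.

\begin{lemma}\label{unblocked}
If $Y\ne C$, then some element of $C\setminus Y$ is blocked by no player.
\end{lemma}

\begin{proof}
Suppose that every element of $C\setminus Y$ is blocked, and let $J$ be the set of players who block some element.

We first assign to each $j\in J$ a single critical set $H_j$ that witnesses all blockings by $j$. If $\rho_j^C(Y)=0$, then a blocked element gives the player two units. Since $\kappa=1$, it can only be the null item, and we let $H_j$ be a witness for it. If $\rho_j^C(Y)=1$, the player already holds one unit of some element $x\in Y$, and every witness avoids $x$. We let $H_j$ be the intersection of all sets that are critical for $j$ and avoid $x$. It is critical by Lemma~\ref{uncross}. In both cases, placing an element blocked by $j$ gives $j$ a greedy vector that is zero on $H_j$. In particular, no element blocked by $j$ lies in $H_j$.

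Let $\Sigma=\{\alpha\in\real^J_{\ge0}:\sum_j\alpha_j=1\}$. For $\alpha\in\Sigma$ and $z\in C$, put
\[h_\alpha(z)=\sum_{j\in J:\,z\in H_j}\alpha_j.\]
An order of $C$ \emph{follows} $\alpha$ if $h_\alpha$ is nonincreasing along it. Let $K_j$ be the set of all $\alpha\in\Sigma$ for which some order following $\alpha$ gives player $j$ a greedy vector $b$ with $b(H_j)\le1$. It is a finite union of polytopes, so it is closed.

The sets $K_j$ cover $\Sigma$. To see this, take any order following $\alpha$. Let $z$ be its first element outside $Y$, and let $Y'\subseteq Y$ be the set of elements before $z$. Some player $j$ blocks $z$. By submodularity, the greedy vector $b$ of $j$ for this order satisfies
\[b_z=\rho_j^C(Y'\cup\{z\})-\rho_j^C(Y')\ge\rho_j^C(Y\cup\{z\})-\rho_j^C(Y)\ge1.\]
Since $z\notin H_j$ and $b(C)=2$, we get $b(H_j)\le1$, so $\alpha\in K_j$.

Map each $\alpha$ to the face of $\Sigma$ spanned by the vertices $j$ with $\alpha\in K_j$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem~\cite{Kakutani} it has a fixed point. So there is $\alpha\in\Sigma$ such that $\alpha\in K_j$ whenever $\alpha_j>0$.

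For each $i\in R$, let $b^i$ be the greedy vector of $i$ for some order following $\alpha$, where different players may use different orders. Put $d=\sum_{i\in R}b^i-\tau$, viewed as a vector on $C$. Every superlevel set $H$ of $h_\alpha$ is an initial segment of all these orders, so $d(H)=U^C(H)$ by~\eqref{blockslack}. Writing $h_\alpha$ as a constant plus a positive combination of the indicator vectors of its nonempty proper superlevel sets, we get
\begin{equation}\label{lowerside}
\langle h_\alpha,d\rangle\ge0,\quad\text{with equality only if $h_\alpha$ is constant.}
\end{equation}
On the other hand, $b^i(H_j)\le\rho_i^C(H_j)$ for all $i$, so
\[d(H_j)\le U^C(H_j)-\bigl(\rho_j^C(H_j)-b^j(H_j)\bigr)=b^j(H_j)-1.\]
Summing with the weights $\alpha_j$ gives
\begin{equation}\label{upperside}
\langle h_\alpha,d\rangle\le\sum_{j\in J}\alpha_j\bigl(b^j(H_j)-1\bigr).
\end{equation}
By the choice of $\alpha$, we can pick the orders so that $b^j(H_j)\le1$ whenever $\alpha_j>0$. Then~\eqref{lowerside} and~\eqref{upperside} show that $h_\alpha$ is constant, so every order follows $\alpha$. Now pick the orders again. For each $j\in J$, start with the elements of $Y$ as they were placed, and continue with an element blocked by $j$. Then $b^j(H_j)=0$ for all $j\in J$, and~\eqref{upperside} gives $\langle h_\alpha,d\rangle\le-1$. This contradicts~\eqref{lowerside}.
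\end{proof}

\begin{algorithm}[ht]
\caption{Optimal dynamic pricing for bi-demand players.}\label{exactalg}
\begin{algorithmic}[1]
\While{some player has not arrived}
  \State Choose a maximal chain $\F$ of sets of slack zero.
  \State Order each block by repeatedly appending an element that no player blocks.
  \State Let $\sigma$ be the order consistent with $\F$ that induces these orders.
  \State Post $p^\sigma$, serve the next player and update $U$.
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{exact}
Every gross substitutes market in which each player wants at most two items, and at most one copy of an item, has an optimal dynamic pricing scheme.
\end{theorem}

\begin{proof}
Take $p^R$ and $t$ from Lemma~\ref{roughlemma}, and run Algorithm~\ref{exactalg} with unlimited stock. We show by induction that $U\ge0$. Assume that this holds before some arrival. By Lemma~\ref{unblocked}, the order $\sigma$ can be constructed. Let player $i$ arrive, let $U'=U_{i,\sigma}$, and write $\F$ as $F_0\subset F_1\subset\dots\subset F_\ell$. The function $U'$ is submodular and vanishes on $\F$.

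Consider a block $C=F_j\setminus F_{j-1}$, a nonempty set $H\subsetneq C$, and the greedy vector $b$ of player $i$ on $C$. By~\eqref{update},
\[U'(F_{j-1}\cup H)=U^C(H)-\rho^C_i(H)+b(H).\]
This is negative only if $H$ is critical for $i$ and $b(H)=0$. In that case player $i$ would have blocked the element that completed $b$, which the algorithm rules out. So $U'\ge0$ on all sets between $F_{j-1}$ and $F_j$. For an arbitrary $G\subseteq E$, submodularity applied to $G\cap F_j$ and $F_{j-1}$ gives
\[U'(G\cap F_j)\ge U'(G\cap F_{j-1})+U'\bigl(F_{j-1}\cup(G\cap F_j)\bigr)-U'(F_{j-1})\ge U'(G\cap F_{j-1}).\]
Hence $U'(G)\ge U'(\varnothing)=0$, which completes the induction.

At the end,~\eqref{final} gives $\hat y\ge\hat t$. Both vectors have the coordinate sum $nr$, so they are equal, and the total sales are exactly $t\le s$. Remark~\ref{stock} and Lemma~\ref{roughlemma} with $c=0$ show that the scheme guarantees $\OPT(s)$.
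\end{proof}

\section{Limits of Dynamic Pricing}\label{limits}

We close with three lower bounds related to Theorem~\ref{welfare}. The first shows that the number of price changes has the right order of magnitude, even for unit-demand players.

\begin{theorem}
Let $m$ be divisible by 3 and let $k\ge1$. There is a unit-demand market with $k$ copies of each of $m$ items in which no scheme with at most $m/6$ price changes guarantees more than $5/6$ of the optimum.
\end{theorem}

\begin{proof}
Take $m/3$ disjoint copies of the market in Table~\ref{example}, so that the optimum is $mk$. Send the players copy by copy. In each copy use the bad arrival order from the introduction, determined by the prices posted when that copy starts. If the prices do not change while a copy is served, it loses at least $k$. This happens for at least $m/6$ copies.
\end{proof}

The second shows that the error must grow linearly with $\kappa$. In particular, Theorem~\ref{exact} fails for $\kappa=2$.

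\begin{theorem}
For every even $\kappa$ there is a gross substitutes market with $r=\kappa$ in which no scheme guarantees $\OPT(s)$ with fewer than $\kappa/2$ additional copies of each item.
\end{theorem}

\begin{proof}
There are two items $\alpha$ and $\beta$, with $\kappa$ copies each. The valuations are
\[v_1(b)=\min\{|b|,\kappa\},\qquad v_2(b)=\min\{b_\alpha,\kappa/2\},\qquad v_3(b)=\min\{b_\beta,\kappa/2\},\]
so the optimum is $2\kappa$. Add fewer than $\kappa/2$ copies of each item, and let player 1 arrive first. If both prices exceed 1, this player buys nothing. Otherwise the player may buy $\kappa$ copies of a cheapest item, leaving fewer than $\kappa/2$ of them. In both cases the welfare is less than $2\kappa$.
\end{proof}

This example relies on all copies of an item having the same price. It does not answer the question of~\cite{CEFF}, where the seller may price the copies separately. The last bound relates that question to the rate $1/k$.

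\begin{theorem}\label{rate}
Let $\kappa=1$. Suppose that some gross substitutes market with one copy of each item and with demands at most $r$ has no optimal scheme. Then there is $c>0$ with the following property. For every $k\ge1$ there is a gross substitutes market with $k$ copies of each item and with demands at most $r$ in which no scheme guarantees more than a $1-c/k$ fraction of the optimum.
\end{theorem}

\begin{proof}
Let $W$ be the optimum of the given market. There are finitely many welfare values, so for some $g>0$ every scheme can be forced to lose at least $g$. Put $Z=\sum_i\max_bv_i(b)$ and $V=Z+g$. Raise all supplies to $k$. For each item, add $k-1$ players who want only that item and value it at $V$. The new optimum is $(k-1)mV+W$, which is at most $kmV$.

Let the new players arrive first. If one of them buys nothing, the final welfare is at most $((k-1)m-1)V+Z$, so at least $g$ is lost. Otherwise the given market remains, and again a loss of $g$ can be forced. So $c=g/(mV)$ works.
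\end{proof}

Together with Theorem~\ref{welfare}, this gives a dichotomy for $\kappa=1$ and each fixed $r$. Either every gross substitutes market with one copy of each item has an optimal scheme, or the worst-case relative loss with $k$ copies of each item is $\Theta(1/k)$. Theorem~\ref{exact} shows that the first alternative holds for $r\le2$. We do not know which one holds for $r\ge3$, nor whether the number of spare copies can be bounded independently of $r$.

\end{document}
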